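# Exact Laws for Tunneling and Geometrical Symmetry in a Wide Well

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time probability for a wave packet to cross a barrier in a wide infinite well is calculated for any barrier shape and any transmission coefficient $T$. Its time average is obtained in closed form as a function of the barrier position. It consists of a smooth background and a peak at each rational ratio $p/q$ of the two widths. For an opaque barrier the maximum over time is generically twice the average, which gives peaks of height $1/p$ on a background of order $\sqrt T$. The center of the well separates two regimes. Off resonance, transfer into the narrower side never exceeds $\sqrt T$, and this bound is sharp. Generic transfer into a slightly wider side is complete if and only if $T\ge 8/9$. Into a sufficiently wide side it is complete for every $T$, without symmetry or commensurability.

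---

The amount of probability that ever crosses a barrier in a closed well depends very sensitively on the geometry. Horwitz, Levitan and Ashkenazy [1], continuing Ref. [2], computed its maximum over time as a barrier is moved across an infinite well. They found isolated peaks at nearly commensurate widths, which they called resonance enhancements (RE). They related the strength of the peaks, and the complexity of the motion, to the number of almost degenerate levels. Their evidence is numerical and concerns one rectangular barrier.

Nieto *et al.* [3], and the semiclassical theory of double wells [4], describe this sensitivity for individual pairs of levels. Recently, Vachaspati, Wilczek and Yu [5] treated a $\delta$ barrier with equal or incommensurate widths, to lowest order in its transparency and over limited times. For two chaotic chambers, Michler *et al.* [6] and Anandam, Heller and Ketzmerick [7] obtained a law for the time-averaged transfer from numerical data and random models. The closest methods come from quantum graphs. Barra and Gaspard [8] replaced spectral averages by averages over a torus of phases, and Schanz and Smilansky [9] found exact return probabilities on chains with incommensurate bonds.

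In this work we prove three statements for a wide well, without expanding in the transparency. Statement (I) gives the time average at every position. Statement (II) determines the RE curve of Ref. [1] for any opaque barrier. Statement (III) gives a sharp bound on the transfer and an exact threshold for complete transfer. We know of no earlier form of these results.

The model is $H=-d^2/dx^2+V(x)$ on $(-a,w+b)$, with infinite walls and $\hbar=2m=1$. The barrier $V$ is bounded and nonnegative, vanishes outside $[0,w]$, and has $\int V>0$. We put $L=a+b$ and $\gamma=(a-b)/L$, so that the barrier is displaced from the center by $c=\gamma L/2$. The levels $E_j=k_j^2$ are simple. The normalized eigenfunction $\phi_j$ equals $A_j\sin k_j(x+a)$ in the left well and $B_j\sin k_js$ in the right well, where $s$ is the distance from the right wall.

The initial state $\psi(0)=\sum\alpha_j\phi_j$ is normalized and lies in the left well. Let $P(t)$ be the probability in the right well, $\bar P$ its infinite-time average, and $P_{\max}=\sup_tP(t)$. We keep the barrier fixed and let $L\to\infty$ with $\Gamma^{-1}\le a/b\le\Gamma$. The wave number $k$ is restricted to a fixed compact interval of $k>0$. Error terms may depend on the barrier, this interval, $\Gamma$ and the shape of the packet.

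We begin with the levels. Let $\tau$ be the transmission amplitude of the barrier, $T=|\tau|^2>0$ and $R=1-T$. The reflection amplitudes at its two faces are analytic in $k$. They can therefore be written $-re^{i\eta_L}$ and $-re^{i\eta_R}$, with $r$, $\eta_L$, $\eta_R$ real and smooth; $r$ may change sign. Unitarity gives $r^2=R$ and $\tau^2=-Te^{i(\eta_L+\eta_R)}$. Define

$$X=e^{i\theta_L},\quad Y=e^{i\theta_R},\qquad \theta_L=2ka+\eta_L,\quad \theta_R=2kb+\eta_R. \tag{1}$$

The amplitudes $o_L,o_R$ leaving the barrier return from the walls multiplied by $-e^{2ika}$ and $-e^{2ikb}$. Hence $(1-rX)o_L=-\tau e^{2ikb}o_R$ and $(1-rY)o_R=-\tau e^{2ika}o_L$. The eigenvalue condition is

$$1-r(X+Y)+XY=0. \tag{2}$$

With $S(z)=(r-z)/(1-rz)$, it reads $XS(Y)=1$, or equally $YS(X)=1$. On a level,

$$\rho\equiv\frac{B^2}{A^2}=\frac{T}{|1-rY|^2}=\frac{|1-rX|^2}{T}. \tag{3}$$

The barrier region holds a probability $O(1/L)$, so normalization gives

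$$\tfrac a2A^2=(1-W)[1+O(1/L)],\qquad \tfrac b2B^2=W[1+O(1/L)],\qquad W=\frac{b\rho}{a+b\rho}. \tag{4}$$

Thus $\phi_j$ has weight $W_j+O(1/L)$ on the right. Between levels we define $\rho$ and $W$ by the expression in $Y$.

The levels are the points where $\Theta=\theta_L+\arg S(Y)$ is a multiple of $2\pi$, and $\Theta'=2(a+b\rho)+O(1)$. Over an interval of length $\pi/L$, each of $\theta_L,\theta_R$ increases by less than $2\pi$, with a fixed margin. Since $S$ is an orientation-preserving bijection of the circle, $\Theta$ increases by less than $4\pi$. For large $L$, therefore,

$$k_{j+2}-k_j>\pi/L,\qquad k_{j+1}-k_j\le[\pi+o(1)]/a. \tag{5}$$

Sums over levels are evaluated by a version of the trace formula [10]. Let $G(k)\ge0$ satisfy $\|G^{(n)}\|_1=O(L^n)$ for $0\le n\le5$. Let $u(k,X,Y)$ be smooth, with compact support in $k>0$. By (4), $\pi A_j^2/2=(2\pi/\Theta')[1+O(1/L)]$, and Poisson summation in $\Theta$ gives

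$$\frac\pi2\sum_jA_j^2\,G(k_j)\,u(k_j,X_j,Y_j)=\sum_{l\in\mathbb Z}\int G\,u\,[XS(Y)]^l\,dk+O(1/L). \tag{6}$$

The $l$th term is $O(|l|^{-5})$, uniformly in $L$. Indeed, in each of five integrations by parts the derivative costs a factor $O(L)$ and the division by $l\Theta'$ gains $O(1/lL)$. The same formula with a cutoff in place of $u$ shows that the relative errors add up to $O(1/L)$. Equation (6) also holds with left and right interchanged.

We call a well *generic* if its levels $E_j$ are linearly independent over the rationals. For all but countably many $L$, all but countably many barrier positions are generic. We prove this by the usual method of analyticity and one limiting case [11].

Let $m_{ik}(E)$ be the matrix that transfers $(\psi,\psi')$ across the barrier. The levels are the zeros, all simple, of

$$k^{-2}m_{21}\sin ka\sin kb+k^{-1}(m_{11}\sin ka\cos kb+m_{22}\cos ka\sin kb)+m_{12}\cos ka\cos kb.$$

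They are therefore analytic in $(a,b)$. Put $b=\beta a$ and $k=z/a$, divide by $a^2$, and let $a\to\infty$. The limit is $m_{21}(0)z^{-2}\sin z\sin\beta z$, locally uniformly in complex $z$. Here $m_{21}(0)>0$, because $V\ge0$ and $\int V>0$. By Hurwitz's theorem, $a^2E_j$ tends to the $j$th smallest number $\Lambda_j(\beta)$ among the $(\pi n)^2$ and $(\pi n/\beta)^2$, $n\geq1$.

Suppose a relation $\sum_{j\le J}n_jE_j=0$ with $n_J\neq0$ held for all $(a,b)$. It would then hold for the $\Lambda_j$. But at $\beta=J$ the function $\Lambda_J$ has a corner, while the lower ones are smooth. Thus no relation holds identically. By analyticity, each relation can hold along the whole segment $a+b=L$ for only countably many $L$, and on the other segments it holds at isolated points. There are countably many relations, which proves the claim.

We now calculate the time average. Let

$$f(k)=\frac2\pi\left|\int_{-a}^0\psi(x,0)\sin k(x+a)\,dx\right|^2,$$

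so that $\int_0^\infty f\,dk=1$ and $|\alpha_j|^2=\frac\pi2A_j^2f(k_j)$. Define

$$\overline W=\frac{1-\gamma}{2}\sqrt{\frac{T}{1-\gamma^2R}},\qquad \lambda,\mu=\tanh\frac{\operatorname{artanh}r\pm\operatorname{artanh}\gamma r}{2}, \tag{7}$$

with the upper sign for $\lambda$.

**(I)** *Let $0\le\chi(k)\le1$ be smooth, with compact support in $k>0$. Uniformly in the barrier position and in the initial state,*

$$\sum_j|\alpha_j|^2\chi(k_j)W_j=\int\chi f\,\overline W\left[\operatorname{Re}\frac{2}{(1-\mu X)(1-\lambda\bar Y)}-1\right]dk+O(1/L). \tag{8}$$

*The left side differs from $\bar P$ by at most $O(1/L)$ plus the omitted weight $\sum|\alpha_j|^2[1-\chi(k_j)]$.*

The last assertion follows from (4), since the spectrum is simple. For the first, note that $f$ is entire of exponential type $2a$. Bernstein's inequality [12] gives $\|f^{(n)}\|_1\le(2a)^n\|f\|_1$, so (6) applies with $G=f$ and $u=\chi W$.

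The main point is that $W$ is a Poisson kernel,

$$W=\overline W\,\Pi(\lambda,\theta_R),\qquad \Pi(\lambda,\theta)=\frac{1-\lambda^2}{1-2\lambda\cos\theta+\lambda^2}.$$

To check this, observe that the reciprocals of both sides are linear in $\cos\theta_R$. At $Y=\pm1$ both sides equal $\frac12(1-\gamma)(1\pm r)/(1\mp\gamma r)$. Moreover $S(\lambda)=\mu$, by the addition formula for $\tanh$.

For $m,n\ge0$ the function $Y^nS(Y)^m$ is analytic in the disk. By Poisson's integral formula, the coefficient of $Y^{-n}$ in $S^mW$ is then $\overline W\lambda^n\mu^m$. Multiplying by $X^m\bar Y^n$, summing, and including the conjugate terms, we obtain the right side of (8).

It remains to discard the terms $X^mY^n$ with $m,n\ge1$, and their conjugates. The terms of (6) with $l=m>L^{1/4}$ add up to $O(1/L)$, and the corresponding part of (8) is exponentially small. For $m\le L^{1/4}$, a term has the form $\int fv\,e^{2ik(ma+nb)}dk$. Here $v$ is $\chi e^{i(m\eta_L+n\eta_R)}$ times the $n$th Fourier coefficient of $S^mW$.

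Three integrations by parts in $\theta_R$ bound the $i$th $k$-derivative of this coefficient by $O(m^{i+3}n^{-3})$. Hence $\|v^{(6)}\|_1=O(m^9n^3)$. The Fourier transform of $f$ is bounded and vanishes outside $[-2a,2a]$, so only frequencies of $v$ beyond $2nb$ contribute. The term is therefore $O(m^9n^{-2}L^{-5})$, and the sum of all such terms is $O(L^{-5/2})$. This proves (I).

The calculation used only the form of $W$ as a function of $\gamma$. Equation (8) thus remains true if $\gamma$ is set to zero in $W$ and in (7), with $X$ and $Y$ unchanged. We shall need this below.

From now on the initial state is a *packet*: the normalized restriction to the left well of $g(x-x_0)$. Here $\|g\|=1$, the transform $\hat g$ is smooth with compact support in $k>0$, and the distances of $x_0$ from the wall and the barrier tend to infinity. The Gaussian of Ref. [1] is close in norm to such a packet, and a change of norm $\epsilon$ changes $\sqrt{P(t)}$ by at most $\epsilon$ at all times.

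For a packet, $f$ tends uniformly to $|\hat g|^2$. We henceforth write $f=|\hat g|^2$ and $\langle\,\cdot\,\rangle=\int f\,(\cdot)\,dk$. With $u=\chi$ equal to one on the support of $f$, the terms $l\ne0$ in (6) vanish by the Riemann–Lebesgue lemma. Hence $\frac\pi2\sum A_j^2f(k_j)\to1$, and

$$|\alpha_j|=\sqrt{\pi f(k_j)/2}\;|A_j|\quad\text{up to an error }o(1)\text{ in }\ell^2. \tag{9}$$

The same lemma removes from (8) every term $X^m\bar Y^n$ with $|ma-nb|\to\infty$. If $a/b\to p/q$ in lowest terms, only multiples of $(m,n)=(q,p)$ can survive, and they sum to

$$\bar P=\big\langle\overline W\;\Pi(\mu^q\lambda^p,\Phi)\big\rangle+o(1),\qquad \Phi=q\theta_L-p\theta_R. \tag{10}$$

We say that the wells are *off resonance* if $a/b$ tends to an irrational number, or tends to $p/q$ with $|qa-pb|\to\infty$. Then only the background remains:

$$\bar P=\frac bL\left\langle\sqrt{\frac{T}{1-\gamma^2R}}\right\rangle+o(1). \tag{11}$$

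Every sequence of wells has a subsequence of one of these types. Equations (10) and (11) therefore give the background, heights and shapes of all peaks, at any transparency.

In a generic well the level differences are distinct. The time variance of $P(t)$ is then at most $\max|\alpha_j|^2$, by the standard argument [13]. This tends to zero, so $\bar P$ is also the value seen at most times.

We turn to the maximum, which is the quantity plotted in Ref. [1]. For a state $h$ in the right well let $F(k)=\int_0^bh(s)\sin ks\,ds$. Its expansion coefficients are $B_jF(k_j)$, so

$$\sqrt{P_{\max}}\le\sup_{\|h\|=1}\sum_j|\alpha_jB_jF(k_j)|. \tag{12}$$

By Kronecker's theorem, in a generic well any finite number of the phases $e^{-iE_jt}$ come arbitrarily close to any prescribed values. Then (12) is an equality. This use of the theorem is familiar from spin networks [14].

**(II)** *For a packet in generic wells, at all barrier positions,*

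$$\left|\sqrt{P_{\max}}-\sqrt{2\bar P}\right|\le C\langle T\rangle^{1/2}+o(1), \tag{13}$$

*where $C$ depends only on $\Gamma$. The upper bound on $P_{\max}$ holds for all wells.*

In the proof, $C$ denotes constants depending only on $\Gamma$. Let $\delta_j/L$ be the distance from $k_j$ to the nearest other level. We first show that, for large $L$,

$$W_j(1-W_j)\,\delta_j^2\le CT(k_j). \tag{14}$$

This is a quantitative form of the requirement of almost degeneracy in Ref. [1].

Put $d=|1-rX_j|+|1-rY_j|$. By (3), $d=\sqrt T(\rho^{1/2}+\rho^{-1/2})$, so $d^2\geq4T$ and $W(1-W)\le\Gamma T/d^2$. It suffices to prove $\delta_j\le Cd$. By (5) we may assume that $d$ is small. We may also take $r>0$, shifting $\eta_L$ and $\eta_R$ by $\pi$ if necessary. Then both phases, reduced modulo $2\pi$, are at most $\pi d/2$ in size, and (2) becomes

$$\tan\frac{\theta_L}2\tan\frac{\theta_R}2=\frac{1-r}{1+r}\le T\le\frac{d^2}4.$$

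The two phases have the same sign, say positive. Decrease $k$ by $2(1+\Gamma)d/L$. Both phases fall below $-2d$ and remain small, while $r$ changes by $o(1)$. The product of tangents passes through zero and then exceeds $d^2$. A second level is crossed on the way, which proves (14).

Define $z_j=[\pi f(k_j)W_j(1-W_j)/a]^{1/2}$. By (4), (9), (14) and (5),

$$\sum z_j^2=\bar P+o(1),\qquad \sum\delta_j^2z_j^2\le C\langle T\rangle+o(1). \tag{15}$$

Call two consecutive levels a *doublet* if their distance $\delta/L$ has $\delta\le1$. By (5), doublets are disjoint. All other levels have $\delta_j>1$.

Label the members of a doublet 1 and 2, and write $\operatorname{sinc}y=\sin y/y$. Their orthogonality gives

$$\sqrt{(1-W_1)(1-W_2)}\,\operatorname{sinc}\frac{a\delta}L=\sqrt{W_1W_2}\,\operatorname{sinc}\frac{b\delta}L+O(1/L).$$

Thus the product of the two ratios $W_i/(1-W_i)$ is $1+O(\delta^2)+o(1)$, and

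$$W_2=(1-W_1)[1+O(\delta^2)+o(1)],\qquad W_1=(1-W_2)[1+O(\delta^2)+o(1)], \tag{16}$$

with absolute constants in $O(\delta^2)$. Since $|\hat g|$ is Lipschitz, $|z_1-z_2|\le[C\delta^2+o(1)](z_1+z_2)+O(L^{-3/2})$. By (15), the sum of $(z_1-z_2)^2$ over doublets is at most $C\langle T\rangle+o(1)$.

For the upper bound, put $e_j=\sqrt{2/b}\,|F(k_j)|$. The sum in (12) is $\sum z_je_j+o(1)$, and Parseval's relation gives $\sum W_je_j^2\le1+o(1)$. Let $M_j$ be the maximum of $\sqrt{2/b}\,(|F|+|F'|/L)$ over $|k-k_j|\le1/L$. These intervals overlap at most twice, and $\|F^{(n)}\|_2\le\sqrt\pi\,b^n$. Sobolev's inequality on each interval then gives $\sum M_j^2\le C$.

In a doublet, $|e_1-e_2|\le\delta M_1$ and $W_1+W_2=1+O(\delta^2)+o(1)$. Hence

$$\max(e_1,e_2)\le(W_1e_1^2+W_2e_2^2)^{1/2}+[C\delta+o(1)]M_1.$$

Using $(z_1+z_2)^2\le2(z_1^2+z_2^2)$ and the Schwarz inequality, we find

$$\sum z_je_j\le\Big(2\sum z_j^2\Big)^{1/2}+C\Big(\sum\delta_j^2z_j^2\Big)^{1/2}+o(1).$$

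The unpaired levels are included in the second term. With (15) this is the upper bound.

For the lower bound, choose the phases so that the two members of each doublet add in the right well. Then average over an independent uniform phase for each doublet and each unpaired level. In a generic well $P_{\max}$ is at least this average, which is

$$\sum z_j^2+2\sum_{\rm doublets}z_1z_2\operatorname{sinc}\frac{b\delta}L+o(1)\ \ge\ 2\bar P-C\langle T\rangle-o(1).$$

Here we used $2z_1z_2=z_1^2+z_2^2-(z_1-z_2)^2$ and (15). This completes the proof of (II).

The RE curve now follows. Let $T\le T_*\ll1$ on the support of $f$. From (7), $\overline W=\frac12\sqrt{bT/a}\,[1+O(T)]$. For $a/b=p/q$, we also have $1-|\mu^q\lambda^p|=2\sqrt{pqT}\,[1+O(\sqrt T)]$. Choosing $r>0$, in the limit of a wide generic well we obtain

$$P_{\max}=\sqrt{b/a}\,\big\langle\sqrt T\big\rangle+O(T_*^{3/4})\qquad\text{off resonance}, \tag{17}$$

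$$P_{\max}=\left\langle\frac{qT}{pqT+\sin^2(\Phi/2)}\right\rangle+O(T_*^{1/2})\qquad\text{for }a/b\to p/q. \tag{18}$$

The peak reaches the height $1/p$ when $|\Phi|\ll\sqrt T$ across the packet. Between peaks the transfer is of the order of the transmission *amplitude*, far above the single-passage probability $T$.

For an opaque rectangular barrier, $\eta_L=\eta_R\simeq2k\ell$, with $\ell=k^{-1}\arcsin(k/\sqrt V)$. The condition $\Phi=0$ places the peaks at

$$c=\frac{p-q}{p+q}\left(\frac L2+\ell\right).$$

The parameters of Ref. [1] are $V=5$, $k=0.45$ and $L=108$, so $\ell=0.450$. The ratios $2/3$ and $7/8$ then give $c=-10.89$ and $c=-3.63$. These are the two off-center RE positions studied there.

Equation (15) also counts the levels that take part. Levels with $\delta_j>\epsilon$ contribute at most $C\langle T\rangle/\epsilon^2+o(1)$ to $\bar P$, and a single level contributes at most $\pi\max f/4a$. For small $T$ the transfer is therefore carried by almost degenerate doublets. Their number is at least of order $L/p$ on a peak and $L\sqrt T$ in the background, and their splittings are generically independent over the rationals. Many such frequencies are thus present at every position of a wide well.

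We finally examine the role of symmetry at arbitrary transparency. Put $\lambda_0=r/(1+\sqrt T)$.

**(III)** *1) If $b\le a$, then for every finite well, every initial state and all times,*

$$P(t)\le U\equiv\sum_j|\alpha_j|^2\frac{2B_j^2}{A_j^2+B_j^2}. \tag{19}$$

*For a packet, $U=\langle\sqrt T\,\Pi(\lambda_0^{p+q},\Phi)\rangle+o(1)$ when $a/b\to p/q$, and $U\to\langle\sqrt T\rangle$ off resonance. In generic wells with $b\le a$ and $a/b\to1$, the bound is attained:*

$$P_{\max}=\left\langle\frac{T}{T+R\sin^2(\Phi/2)}\right\rangle+o(1),\qquad \Phi=\theta_L-\theta_R. \tag{20}$$

*2) Suppose that, for an integer $N\ge1$, we have $b-Na\to\infty$ and $4|r|^{N+1}<(1-|r|)^2$ on the support of $f$. Then $P_{\max}\to1$ in generic wells.*

*3) In generic wells with $a/b\to1$ and $b-a\to\infty$, $P_{\max}\to1$ if and only if $T\ge8/9$ on the support of $f$.*

To prove (19), place a copy of $h$ against the left wall, which is possible because $b\le a$. The copy has coefficients $A_jF(k_j)$. Thus $\sum(A_j^2+B_j^2)|F(k_j)|^2=2$ exactly, and the Schwarz inequality in (12) gives (19).

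The factor $2\rho/(1+\rho)$ in $U$ is $2W$ with $\gamma=0$. In that case $\overline W=\sqrt T/2$ and $\lambda=\mu=\lambda_0$, so the values of $U$ follow as in (10) and (11). For $p=q=1$, the identity $\lambda_0^2=(1-\sqrt T)/(1+\sqrt T)$ turns $U$ into the right side of (20).

The lower bounds require trial states. Let $Q(k)=\sum_\nu v_\nu(k)e^{iks_\nu}$, with the $v_\nu$ supported in a fixed compact interval of $k>0$. Take for $h$ the restriction to $(0,b)$ of $\frac2\pi\int_0^\infty Q\sin ks\,dk$. The $\nu$th term is bounded by a constant times $\|v_\nu\|_{C^2}/[1+(s-|s_\nu|)^2]$. Consequently, if

$$\sum_\nu\frac{\|v_\nu\|_{C^2}}{1+\max(b-|s_\nu|,0)}\to0, \tag{21}$$

the part cut off tends to zero in $L^1$ and $L^2$. Then $F=Q+o(1)$ uniformly, and $\|h\|^2=\frac2\pi\int|Q|^2dk+o(1)$.

For (20), let $\Delta=T/[T+R\sin^2(\Phi/2)]$ and $Q=\sqrt{\pi\Delta/2}\;\hat g$. Expanding in a Fourier series in $\Phi$ gives $s_\nu=2\nu(a-b)$, so (21) holds by dominated convergence. On a level, (2) reads $\cos\frac12(\theta_L+\theta_R)=r\cos\frac12\Phi$. With (3) this yields $\rho+\rho^{-1}+2=4/\Delta$, or $\sqrt{\rho\Delta}=2\rho/(1+\rho)$. Hence both $\sum|\alpha_jB_jF(k_j)|$ and $\|h\|^2$ equal $U+o(1)$. This gives $P_{\max}\ge U-o(1)$ and proves 1).

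For 2), we seek a state on the right whose coefficients have the moduli $|\alpha_j|$. Consider the trigonometric polynomial

$$D_N=1+2\operatorname{Re}\left[\sum_{m=1}^Nr^mX^m+\frac{r^{N+1}}TX^N(r-\bar Y)\right]. \tag{22}$$

Since $S(X)=r-TX/(1-rX)$, it can also be written

$$D_N=\frac T{|1-rX|^2}+\frac{2r^{N+1}}T\operatorname{Re}\big[X^N(S(X)-\bar Y)\big].$$

On the levels $S(X)=\bar Y$, so $D_N=1/\rho$ there. On the whole torus, $D_N\ge[(1-|r|)^2-4|r|^{N+1}]/T$, which is positive by hypothesis.

Assign to $X^mY^n$ the length $ma+nb$. The lengths occurring in $D_N$ lie in $[-\Omega,\Omega]$, where $\Omega=\max(Na,b-Na)$. We factor $D_N$ as in Helson and Lowdenslager [15]. Order the pairs $(m,n)$ by length, breaking ties lexicographically. Split $\ln D_N=\xi_0+\xi_++\bar\xi_+$ into its constant, positive and negative parts, and put

$$Z=e^{\xi_0/2+\xi_+}=D_N\,e^{-\xi_0/2-\bar\xi_+}.$$

Then $|Z|^2=D_N$. The first form shows that $Z$ has no negative lengths, and the second that it has none above $\Omega$.

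The norm $\sum(1+|m|+|n|)^2\|Z_{mn}\|_{C^2}$ of the Fourier coefficients, taken near the support of $f$, is submultiplicative up to a constant. The norm of $\xi_+$ is at most that of $\ln D_N$, whatever the ordering. The norm of $Z$ is therefore bounded independently of $a$ and $b$.

Take $Q=\sqrt{\pi/2}\,\hat g\,Ze^{-ik\Omega}$. Then $|s_\nu|\le\Omega$ and $b-\Omega\to\infty$, so (21) holds. By the Riemann–Lebesgue lemma, $\|h\|^2=\langle D_N\rangle+o(1)\to1$. By (9) and $D_N=1/\rho$, the numbers $|B_jF(k_j)|$ and $|\alpha_j|$ agree up to $o(1)$ in $\ell^2$. The sum in (12) tends to one, which proves 2).

For $N=1$ the condition in 2) is $|r|<1/3$, that is, $T>8/9$. Points with $T=8/9$ are isolated, because $T$ is analytic and tends to one at large $k$. They can be removed from the support by an arbitrarily small change of $g$. This proves the sufficiency in 3).

For the necessity, suppose $P_{\max}\to1$. By (12) there are normalized states $h$ with $\sum\big||\alpha_j|^2-B_j^2|F(k_j)|^2\big|\to0$. Put $G=\frac2\pi|F|^2$, and carry the measure $G\,dk$ to the space of $(k,X,Y)$ by (1). Along a subsequence it converges vaguely to a measure $\sigma\ge0$. Let $\sigma_{mn}=\int X^mY^n\,d\sigma$, regarded as a measure in $k>0$.

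Since $G$ has exponential type $2b$, we have $\sigma_{mn}=0$ whenever $|ma+nb|-b\to\infty$. Apart from complex conjugates, this leaves only

$$\sigma_{00},\qquad\sigma_{01},\qquad\sigma_{j,-j},\qquad\sigma_{j,1-j}\qquad(j\ge1).$$

All nonzero pairs have $|ma+nb|\to\infty$, so $X$ and $Y$ become uniformly distributed with respect to $f\,dk$. Applying (6) to both sides of the well gives

$$\sum_l\int u\,[YS(X)]^l\,d\sigma=\sum_l\int u\,[XS(Y)]^l\,f\,dk\,\frac{d\theta_L\,d\theta_R}{(2\pi)^2}. \tag{23}$$

We evaluate this using $S(X)=r-TX-TrX^2-\cdots$.

Taking $u=\chi(k)$ gives $\sigma_{00}+2r\operatorname{Re}\sigma_{01}=f\,dk$. Since $\sigma\ge0$ and $\sigma_{0n}=0$ for $|n|\ge2$, we have $2|\sigma_{01}|\le\sigma_{00}$. On an interval where $f=0$ this forces $\sigma_{00}\le|r|\sigma_{00}$, and so $\sigma_{00}=\sigma_{01}=0$ there.

Now $e^{-i\eta_R}\sigma_{01}$ is the restriction to $k>0$ of a vague limit of $Ge^{2ikb}dk$. This limit is a finite measure on the line whose Fourier transform vanishes on a half-line. By the theorem of F. and M. Riesz [16], such a measure cannot vanish on an interval unless it is zero. Hence $\sigma_{01}=0$ and $\sigma_{00}=f\,dk$.

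Next take $u=\chi X^jY^{-j}$ and $u=\chi X^jY^{1-j}$. On the right of (23) only $l=-j$ contributes. On the left only $l=0,1$ contribute in the first case, and $l=0,-1$ in the second. We obtain

$$\sigma_{j,-j}+r\sigma_{j,1-j}=0,\qquad \sigma_{j,1-j}+r\sigma_{j,-j}=\begin{cases}rf\,dk,&j=1,\\0,&j\ge2.\end{cases}$$

Thus $\sigma_{10}=(r/T)f\,dk$ and $\sigma_{1,-1}=-(R/T)f\,dk$, while the coefficients with $j\ge2$ vanish. In other words, $\sigma$ has the density $fD_1$, where by (22)

$$D_1=1+\frac2T\operatorname{Re}(rX-RX\bar Y),\qquad \min_{X,Y}D_1=\frac{1-3|r|}{1-|r|}.$$

Positivity of $\sigma$ requires $|r|\le1/3$ on the support of $f$. This completes the proof of (III).

The two sides of the center therefore behave differently. For $b\le a$, the kernel $\sqrt T\,\Pi(\lambda_0^{p+q},\Phi)$ is at most one. Apart from the isolated zeros of $r$, it reaches one only for $p=q=1$ and $\Phi=0$ modulo $2\pi$. Complete transfer into the narrower side thus requires $a-b$ to remain bounded, in agreement with the special role given to the center in Ref. [1].

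For $b>a$ no symmetry is needed. With $T\ge8/9$ and $1\ll|a-b|\ll L$, the maximum is $\langle\sqrt T\rangle$ on one side of the center and unity on the other. For small $T$, condition 2) holds once $b/a$ exceeds approximately $(4/T)\ln(4/T)$, whether or not the widths are commensurate.

In summary, the resonance enhancements of Ref. [1] obey closed formulas in a wide well, for every barrier shape. Almost degeneracy is necessary for transfer through an opaque barrier, in the precise sense of (14), but commensurability is not. Geometrical symmetry is necessary for complete transfer when the packet starts in the wider side, and is not necessary when it starts in the narrower one.

Apart from the exact bound (19), the transfer laws are asymptotic in $L$, and we have not estimated the time needed to reach the maximum. For intermediate $T$ and a general ratio $a/b$, we have determined $\bar P$ but only bounded $P_{\max}$. The entropy and phase-space diagnostics of Ref. [1] have not been treated.

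---

[1] L. P. Horwitz, J. Levitan and Y. Ashkenazy, Phys. Rev. E **55**, 3697 (1997).

[2] Y. Ashkenazy, L. P. Horwitz, J. Levitan, M. Lewkowicz and Y. Rothschild, Phys. Rev. Lett. **75**, 1070 (1995).

[3] M. M. Nieto, V. P. Gutschick, C. M. Bender, F. Cooper and D. Strottman, Phys. Lett. B **163**, 336 (1985).

[4] G. Jona-Lasinio, F. Martinelli and E. Scoppola, Commun. Math. Phys. **80**, 223 (1981); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

[5] T. Vachaspati, F. Wilczek and Z. Yu, arXiv:2608.24032.

[6] M. Michler, A. Bäcker, R. Ketzmerick, H.-J. Stöckmann and S. Tomsovic, Phys. Rev. Lett. **109**, 234101 (2012).

[7] A. D. Anandam, E. J. Heller and R. Ketzmerick, arXiv:2612.29061.

[8] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[9] H. Schanz and U. Smilansky, Phys. Rev. Lett. **84**, 1427 (2000).

[10] T. Kottos and U. Smilansky, Ann. Phys. (N.Y.) **274**, 76 (1999). The weighted sum is of the type introduced by D. N. Clark, J. Anal. Math. **25**, 169 (1972).

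[11] Y. Privat and M. Sigalotti, ESAIM Control Optim. Calc. Var. **16**, 794 (2010); L. Alon, arXiv:2203.16111.

[12] R. P. Boas, *Entire Functions* (Academic, New York, 1954), Chap. 11.

[13] P. Reimann, Phys. Rev. Lett. **101**, 190403 (2008).

[14] E. Jonckheere, F. Langbein and S. Schirmer, arXiv:1408.3765.

[15] H. Helson and D. Lowdenslager, Acta Math. **99**, 165 (1958).

[16] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed. (Cambridge University Press, Cambridge, 1998).
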